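\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\GR}{\Gs^{\diamond}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Gl}{G_{\mathrm{loc}}}
\newcommand{\jac}[1]{\operatorname{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Martin boundary of killed random walks on arbitrary isoradial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the killed random walk with elliptic weights on an isoradial graph. We prove that its Martin boundary is a circle, made of the positive discrete exponential functions, all of them minimal, as soon as the graph fills the plane; this condition is also necessary. Boutillier and Raschel had obtained this description for quasicrystalline, asymptotically flat graphs. The proof rests on an estimate of the Green function with an optimal error term, which is uniform over all isoradial graphs, even with degenerating angles, and remains valid as the mass tends to zero.
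\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{The Ney and Spitzer theorem}

Let $G$ be the Green function of an irreducible transient Markov chain with finitely many possible jumps from each state, and let $x_0$ be a base point. The \emph{Martin boundary} is the set of pointwise limits of the kernels
\[
x\mapsto\frac{G(x,y)}{G(x_0,y)}
\]
as $y$ leaves every finite set. Every positive harmonic function is an integral of such limits. A positive harmonic function $h$ is \emph{minimal} if the only harmonic functions between $0$ and $h$ are its multiples.

For a walk on $\ZZ^d$ with bounded jumps and a drift, Ney and Spitzer \cite{NS} showed that the kernel converges when $y$ tends to infinity in a given direction, and that the limit is an exponential function. The boundary is then a sphere. The same holds for a walk killed at a constant rate, see \cite[Sec.~25]{Wo}. Translation invariance is essential in these proofs.

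\subsection{Earlier work on isoradial graphs}

Isoradial graphs are the planar graphs that come from tilings by rhombi of side $1$. In general they have no symmetry. Boutillier, de Tili\`ere and Raschel \cite{BdTR} equipped them with massive Laplacians indexed by an elliptic modulus $k\in(0,1)$, which deform the critical Laplacian of Kenyon \cite{Ke}. They constructed discrete exponential functions, and wrote the Green function as a contour integral of them. Three hypotheses appear in the subsequent theory:
\begin{itemize}
\item[(H1)] \emph{bounded angles}: the angles of the rhombi stay away from $0$ and $\pi$;
\item[(H2)] \emph{quasicrystallinity}: their sides have finitely many directions;
\item[(H3)] \emph{asymptotic flatness}: along every ray, each of these directions has a limiting frequency in the shortest paths from $x_0$.
\end{itemize}
Under (H2), which implies (H1), the leading term of the Green function is computed in \cite[Thm~14]{BdTR}. Boutillier and Raschel \cite{BR} deduced the limits of the Martin kernel and proved their minimality. Adding (H3), they identified the Martin boundary with a circle. To our knowledge, these are the most general results on this boundary.

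Massive exponentials were later used near $k=0$ by Rey \cite{Rey} for dimers, and by Chelkak, Izyurov and Mahfouf \cite[Sec.~5]{CIM}, who estimate related contour integrals for the Ising model. The latter work assumes (H1), and suggests that this hypothesis might be unnecessary, at least at criticality.

\subsection{Main results}

We remove all three hypotheses. With $|x-y|$ denoting the \emph{Euclidean} distance, we prove that on every isoradial graph filling the plane
\begin{equation}\label{eq:intro}
G(x,y)=\frac{k'K}{\pi^2}\,e^{-\tau}\left(e^{\lambda}K_0(\lambda)+O\Bigl(\frac{\sqrt{1+\lambda}}{|x-y|^2}\Bigr)\right).
\end{equation}
Here $K_0$ is the modified Bessel function, and $\tau,\lambda$ are explicit quantities of order $k^2|x-y|$. The implied constant depends only on an upper bound $k_0<1$ for $k$ (Theorem~\ref{thm:green}). This has the following consequences.
\begin{itemize}
\item The Martin kernel approaches the exponential functions at an explicit rate (Theorem~\ref{thm:kernel}), and the Martin boundary is a circle (Theorem~\ref{thm:boundary}). Neither the angles nor the degrees need to be bounded.
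\item All boundary points are minimal. Conversely, on a graph that does not fill the plane no exponential function is minimal, and the contour integral is not the Green function (Theorem~\ref{thm:minimal}). We do not determine the Martin boundary in that case.
\item The error term in \eqref{eq:intro} is attained on the square lattice, at every scale (Proposition~\ref{prop:sharp}).
\item Letting $k\to0$ gives Kenyon's expansion of the critical Green function without (H1), with an absolute constant in the remainder (Corollary~\ref{cor:critical}).
\end{itemize}
As in \cite{BdTR,BR}, we use the saddle-point method. Two new ingredients make it uniform. First, the derivatives of the phase are controlled from above and below by the Euclidean distance, which may be far smaller than the graph distance. Second, the path of steepest descent is a graph over the imaginary axis, so that $G(x,y)$ is the integral of a positive decreasing function.

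Section~\ref{sec:setting} extends the contour integral to arbitrary isoradial graphs. The theorems are stated in Section~\ref{sec:main}, where the first three are proved. Section~\ref{sec:examples} treats examples and special cases, and Section~\ref{sec:minimal} deals with minimality.

\section{Isoradial graphs, exponential functions and the local formula}\label{sec:setting}

\subsection{Isoradial graphs}

Let $\Omega\subset\CC$ be a simply connected open set tiled edge to edge by rhombi of side $1$, each point of $\Omega$ having a neighbourhood that meets finitely many rhombi. The corners and sides of the rhombi form the bipartite \emph{diamond graph} $\GR$. Let $\Vs$ be one of its two classes of vertices. The \emph{isoradial graph} $\Gs$ has vertex set $\Vs$, and its edges are the diagonals of the rhombi that join two vertices of $\Vs$.

We say that $\Gs$ \emph{fills the plane} if $\Omega=\CC$, as is assumed throughout \cite{BR}. Bounded sets then contain finitely many vertices. Otherwise $\Omega$ is a half-plane or a strip, and both cases occur \cite[Thm~4.1]{KS}. In this section $\Omega$ is arbitrary.

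\subsection{Monotone paths}

A path in $\GR$ is \emph{monotone} if its steps, which are unit vectors, all lie in some open half-plane bounded by a line through $0$. The next lemma is well known under (H1), see \cite{Ke} and \cite[Lem.~17]{BdT}. We prove it in general.

\begin{lem}\label{lem:paths}
Any two vertices of $\GR$ are joined by a monotone path. Given a vertex $x$, the corners of any rhombus can be labelled $p,p+u,p+u',p+u+u'$ so that a monotone path from $x$ to $p$, followed by the steps $u$ and $u'$, is monotone.
\end{lem}

\begin{proof}
Fix $x$. The signed measure $\nu_y=\sum_j(\delta_{u_j}-\delta_{-u_j})$, where the $u_j$ are the steps of a path from $x$ to $y$, does not depend on the path. Call $y$ accessible if the path can be chosen monotone. The multiset $S(y)$ of its steps is then the positive part of $\nu_y$. Call $u$ an arrival vector at $y$ if $y-u$ is a neighbour of $y$ in $\GR$. We prove by induction on the size of $S(y)$:
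\begin{quote}
if $y$ is accessible, every arrival vector at $y$ lying in the closed convex cone spanned by $S(y)$ is the last step of a monotone path from $x$ to $y$.
\end{quote}
This is void for $y=x$. For $y\neq x$, at least one arrival vector in the cone is such a last step. If the claim fails, there are two consecutive arrival vectors $u,u'$ in the cone such that $u$ is a last step and $u'$ is not. They span a rhombus with corners $y$, $p=y-u$, $p-u'$, $y-u'$, and $S(p)$ is $S(y)$ with one copy of $u$ removed.

If $u'$ were in the cone of $S(p)$, induction would give a monotone path to $y$ ending with $u',u$. Exchanging these two steps would contradict the choice of $u'$. So $u'$ is in the cone of $S(p)\cup\{u\}$ but not in that of $S(p)$. Measure arguments within the cone of $S(y)$, and assume by symmetry that $\arg u<\arg u'$. Then $S(p)$ is non-empty and all its elements have argument in $(\arg u',\arg u+\pi)$. Let $u''$ be the last step of a monotone path to $p$. The edge from $p$ to $p-u''$ has argument in $(\arg u'+\pi,\arg u+2\pi)$, so it enters the interior of our rhombus. This contradiction proves the claim.

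Let $y$ be accessible and $u$ be an arrival vector at $y$. If $u$ is in the cone of $S(y)$, then $y-u$ is accessible by the claim. If not, $S(y)\cup\{-u\}$ lies in an open half-plane, and $y-u$ is again accessible. Hence all vertices are accessible.

Finally, for a side $[p,p+u]$ of a rhombus we have $\nu_{p+u}(\{-u\})=-\nu_p(\{u\})-1$, and a step along the other side changes neither term. So the corners can be labelled with $\nu_p(\{u\})\geq0$ and $\nu_p(\{u'\})\geq0$. Then $S(p+u+u')$ consists of $S(p)$, $u$ and $u'$.
\end{proof}

\subsection{The massive Laplacian and the exponential functions}

Let $k\in(0,1)$ and $k'=\sqrt{1-k^2}$, and let $K,K',E$ be the usual complete elliptic integrals. Put
\[
L=\pi K'/K,\qquad q=e^{-L},\qquad \TT=\RR/2\pi\ZZ,
\]
so that $q\sim k^2/16$ as $k\to0$. For an edge $xx'$ of $\Gs$, let $\overline\theta_{xx'}$ be half the angle of its rhombus at $x$, and set $\theta_{xx'}=2K\overline\theta_{xx'}/\pi$. The Laplacian of \cite{BdTR} is
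\[
\Delta h(x)=d(x)h(x)-\sum_{x'\sim x}\jac{sc}(\theta_{xx'})h(x'),\qquad d(x)=\sum_{x'\sim x}\mathrm A(\theta_{xx'}),
\]
where $k'\mathrm A(\theta)=\int_0^\theta\jac{dc}^2+(E-K)\theta/K$. A function is \emph{harmonic} if $\Delta h=0$. The squared mass is $m^2(x)=\Delta1(x)$. The killed walk has transitions $P(x,x')=\jac{sc}(\theta_{xx'})/d(x)$, and its Green function
\[
G(x,y)=\sum_{n\geq0}P^n(x,y)/d(y)
\]
is the smallest non-negative solution of $\Delta G(\cdot,y)=\delta_y$.

On the strip $|\Im w|<L$ define
\begin{equation}\label{eq:f}
f(w)=\log\bigl(\sqrt{k'}\jac{nd}(Kw/\pi)\bigr)=-2\sum_{n\geq1\text{ odd}}\frac{\cos nw}{n\sinh nL}.
\end{equation}
The series is the classical Fourier expansion of $\log\jac{dn}$, see \cite[8.146]{GR}. Note that $f(w+\pi)=-f(w)$. If a path from $x$ to $y$ in $\GR$ has steps $e^{i\alpha_1},\dots,e^{i\alpha_N}$, the function
\[
F_{x,y}(w)=\sum_{j=1}^Nf(w-\alpha_j)
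\]
does not depend on the path, and $F_{x,y}+F_{y,z}=F_{x,z}$. For $x,y\in\Vs$ the number $N$ is even, and $e^{F_{x,y}(w)}$ is the exponential function $\mathsf e_{(x,y)}(2iK'+2Kw/\pi)$ of \cite{BdTR,BR}. Fix $x_0\in\Vs$. The \emph{positive exponentials} are
\[
h_v(x)=e^{F_{x,x_0}(v)},\qquad v\in\TT.
\]

\subsection{The local formula}

Let $x\neq y$ be in $\Vs$, and let $[\alpha_-,\alpha_+]$ be the smallest interval containing the arguments of the steps of a monotone path from $x$ to $y$. Its length is less than $\pi$. The function $e^{F_{x,y}}$ extends to an elliptic function with periods $2\pi$ and $2iL$, whose poles are the points $\alpha_j+\pi+iL$. Hence
\begin{equation}\label{eq:local}
\Gl(x,y)=\frac{k'K}{2i\pi^2}\int_{\sigma-iL}^{\sigma+iL}e^{F_{x,y}(w)}\ud w=\frac{k'K}{\pi^2}\Im\int_\sigma^{\sigma+iL}e^{F_{x,y}(w)}\ud w
\end{equation}
takes the same value for all real $\sigma\notin[\alpha_-,\alpha_+]+\pi$ modulo $2\pi$. For $x=y$, the same formula gives $\Gl(y,y)=k'KL/\pi^2$. We use the following facts, proved under (H1) in \cite[Sec.~3.1, Prop.~11 and Thm~12]{BdTR}:
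\begin{itemize}
\item[(a)] $m^2(x)>0$; the conductances and masses are analytic at $k=0$, where they equal $\tan\overline\theta_{xx'}$ and $0$;
\item[(b)] $x\mapsto e^{F_{x,y}(w)}$ is harmonic;
\item[(c)] $\Delta\Gl(\cdot,y)=\delta_y$.
\end{itemize}

\begin{lem}\label{lem:local}
Facts \textup{(a)}, \textup{(b)} and \textup{(c)} hold on every isoradial graph.
\end{lem}

\begin{proof}
Facts (a) and (b) at a vertex $x$, and (c) at $x=y$, involve only the rhombi around $x$. Filling each of their sectors with translates of its rhombus gives a tiling of the plane that satisfies (H1), so these statements hold in general.

Now let $x\neq y$, and let $\sigma$ be the argument of a step of a monotone path from $x$ to $y$. If $x'\sim x$, Lemma~\ref{lem:paths} applied from $y$ shows that the steps of monotone paths from $x$ and from $x'$ to $y$ lie in a common open half-plane. So the same $\sigma$ can be used in \eqref{eq:local} for $x$ and all its neighbours, and (c) at $x$ follows from (b).
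\end{proof}

\section{Main results and proofs}\label{sec:main}

\subsection{Statements}

We shall see in Lemma~\ref{lem:zeros} that for $x\neq y$, the function $F_{x,y}$ attains its minimum on $\TT$ at a single point $v(x,y)$. Put
\[
\tau(x,y)=-F_{x,y}(v(x,y)),\qquad\lambda(x,y)=F_{x,y}''(v(x,y)),\qquad v(y)=v(x_0,y).
\]

\begin{thm}[uniform asymptotics of the Green function]\label{thm:green}
For each $k_0<1$ there are $c,C>0$ with the following property. Let $k\in(0,k_0]$, let $\Gs$ be any isoradial graph filling the plane, and let $x\neq y$ be vertices at distance $R=|x-y|$. Then $G=\Gl$, the numbers $\tau=\tau(x,y)$ and $\lambda=\lambda(x,y)$ lie in $[cqR,CqR]$, and
\begin{equation}\label{eq:green}
\left|\frac{\pi^2}{k'K}\,e^{\tau}G(x,y)-e^\lambda K_0(\lambda)\right|\leq C\,\frac{\sqrt{1+\lambda}}{R^2}.
\end{equation}
\end{thm}

In the next three theorems, $k\in(0,1)$ is fixed.

\begin{thm}[asymptotics of the Martin kernel]\label{thm:kernel}
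Let $\Gs$ fill the plane. If $|y-x_0|\geq C(1+|x-x_0|^2)$, then
\[
\frac{G(x,y)}{G(x_0,y)}=h_{v(y)}(x)\left(1+O\Bigl(\frac{1+|x-x_0|^2}{|y-x_0|}\Bigr)\right).
\]
The constants depend only on $k$.
\end{thm}

\begin{thm}[the Martin boundary]\label{thm:boundary}
Let $\Gs$ fill the plane. The map $v\mapsto h_v$ is a homeomorphism from $\TT$ onto the Martin boundary. A sequence $y_n\to\infty$ converges to $h_v$ if and only if $v(y_n)\to v$.
\end{thm}

\begin{thm}[minimality, and the role of the plane]\label{thm:minimal}
For an isoradial graph $\Gs$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gs$ fills the plane;
\item[(ii)] $G=\Gl$;
\item[(iii)] every positive harmonic function is $\int_\TT h_v\,\mu(\mathrm dv)$ for some finite positive measure $\mu$;
\item[(iv)] some $h_v$ is minimal.
\end{itemize}
When they hold, every $h_v$ is minimal and $\mu$ is unique.
\end{thm}

Until the end of the proof of Theorem~\ref{thm:green}, all constants depend only on $k_0$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

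\subsection{The saddle point}

A \emph{configuration} is a finite non-empty family of weights $a_j>0$ and angles $\alpha_j$ whose extreme values $\alpha_-\leq\alpha_+$ satisfy $\alpha_+-\alpha_-<\pi$. We attach to it
\[
z=\sum_ja_je^{i\alpha_j},\qquad R=|z|>0,\qquad F(w)=\sum_ja_jf(w-\alpha_j).
\]
By Lemma~\ref{lem:paths}, $F_{x,y}$ comes from a configuration with $z=y-x$. The map $p\mapsto F_{x,p}$ extends to $\Omega$, affinely on each rhombus. By the second part of that lemma, $F_{x,p}$ comes from a configuration with $z=p-x$ for every point $p\neq x$ of $\Omega$.

The sum $\sum a_j$ may be much larger than $R$. The next lemma shows that this does not matter.

\begin{lem}\label{lem:sum}
Let $\psi:\RR\to\CC$ be $C^1$ with $\psi(\alpha+\pi)=-\psi(\alpha)$, and set $\|\psi\|=\sup|\psi|+\sup|\psi'|$. Suppose that all $\alpha_j$ lie in $[\beta,\beta+\pi]$, and write $ze^{-i\beta}=X+iY$. Then
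\[
\Bigl|\sum_ja_j\psi(\alpha_j)-X\psi(\beta)\Bigr|\leq2\|\psi\|Y,\qquad\text{hence}\qquad\Bigl|\sum_ja_j\psi(\alpha_j)\Bigr|\leq3\|\psi\|R.
\]
\end{lem}

\begin{proof}
The function $\psi(\alpha)-\cos(\alpha-\beta)\psi(\beta)$ is $\|\psi\|$-Lipschitz and vanishes at $\beta$ and $\beta+\pi$. Between these points its modulus is therefore at most $\frac\pi2\|\psi\|\sin(\alpha-\beta)$. Sum over $j$.
\end{proof}

Let $M=2/\sinh L=4q/(1-q^2)$, and let $\eta=\min(1,L_0/2)$, where $L_0\leq L$ is the value of $L$ at $k_0$. Separate the term $n=1$ in \eqref{eq:f} and apply Lemma~\ref{lem:sum} to the derivatives of the rest. For $|\Im w|\leq L-\eta$ and $0\leq l\leq4$, this gives
\begin{equation}\label{eq:upper}
F(w)=-MR\cos(w-\arg z)+\widetilde F(w),\qquad|\widetilde F^{(l)}(w)|\leq Cq^3R\,e^{3|\Im w|}.
\end{equation}
In particular $|F^{(l)}|\leq CqR$ on $\RR$.

\begin{lem}\label{lem:zeros}
Let $\Psi(s)=F'(s)$, or $\Psi(s)=\Im F(s+it)$ with $0<t<L$. Then $\Psi$ has exactly two zeros on $\TT$, namely $s_0\in[\alpha_-,\alpha_+]$ and $s_0+\pi$, and $\Psi'(s_0)>0$. Moreover,
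\begin{equation}\label{eq:lower}
|F'(s)|+|F''(s)|\geq cqR\qquad\text{for all }s\in\RR.
\end{equation}
\end{lem}

\begin{proof}
We have $\Psi(s)=\sum a_j\psi(s-\alpha_j)$, with $\psi=f'$ or $\psi=\Im f(\cdot+it)$. In both cases $\psi$ is odd and $\psi(s+\pi)=-\psi(s)$. We claim that $\psi'(0)>0$, and that $\psi>0$ and $(\log\psi)''<0$ on $(0,\pi)$.

For $f'(s)=\frac{k^2K}{\pi}\frac{\jac{sn}\jac{cn}}{\jac{dn}}(Ks/\pi)$, this follows from
\[
\Bigl(\log\frac{\jac{sn}\jac{cn}}{\jac{dn}}\Bigr)''=1-\jac{ns}^2-k^2\jac{cn}^2-k'^2\jac{nc}^2-k'^2\jac{nd}^2<0\quad\text{on }(0,K).
\]
For $a$ real and $0<b<K'$, the addition formula shows that $\jac{dn}(a+ib)$ is a positive multiple of
\[
1-ik^2\,\frac{\jac{sn}\jac{cn}}{\jac{dn}}(a|k)\,\frac{\jac{sn}}{\jac{cn}\jac{dn}}(b|k').
\]
Hence $\Im f(s+it)=\arctan(c_tf'(s))$ with $c_t>0$. The function $y\mapsto\log\arctan e^y$ has derivative $\sin(2\vartheta)/(2\vartheta)$, where $\vartheta=\arctan e^y$. This derivative is positive and decreasing, and the claim follows in the second case too.

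We now use a Wronskian argument, of a kind familiar from total positivity. The claim gives $\psi'^2-\psi\psi''>0$ on $\RR$. So $Z=\psi'+i\psi$ does not vanish, and its argument increases strictly, by exactly $\pi$ on each interval of length $\pi$. Consequently
\[
B(p,p')=\psi(p)\psi'(p')-\psi'(p)\psi(p')=\Im\bigl(Z(p)\overline{Z(p')}\bigr)>0\quad\text{if }0<p-p'<\pi.
\]
Choose $\beta$ with $\beta<\alpha_-\leq\alpha_+<\beta+\pi$. For every $s$,
\begin{equation}\label{eq:wronskian}
\psi(s-\beta)\Psi'(s)-\psi'(s-\beta)\Psi(s)=\sum_ja_jB(s-\beta,s-\alpha_j)>0.
\end{equation}
Thus $\Psi(\beta)\neq0$, and $\Psi/\psi(\cdot-\beta)$ has a positive derivative on $(\beta,\beta+\pi)$. Since $\Psi(\alpha_-)\leq0\leq\Psi(\alpha_+)$, the statement on zeros follows.

For \eqref{eq:lower}, normalize by taking $\psi=f'/M$ and $\Psi=F'/M$. By \eqref{eq:f}, $\psi$ depends smoothly on $q\in[0,e^{-L_0}]$ and equals $\sin$ at $q=0$. The quotient $B(p,p')/\sin(p-p')$ is $\pi$-periodic in each variable, and extends continuously to the diagonal with the value $\psi'^2-\psi\psi''>0$. By compactness, it is bounded below by some $c>0$, and so is $|Z|$. With $X,Y$ as in Lemma~\ref{lem:sum}, \eqref{eq:wronskian} gives $Y\leq C(|\Psi(s)|+|\Psi'(s)|)$. Lemma~\ref{lem:sum} applied to $\alpha\mapsto Z(s-\alpha)$ gives $|X|\leq C(|\Psi(s)|+|\Psi'(s)|+Y)$. These two bounds prove \eqref{eq:lower}.
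\end{proof}

So $F$ has a unique minimum point $v\in[\alpha_-,\alpha_+]$ on $\TT$. It decreases on $[v-\pi,v]$ and increases on $[v,v+\pi]$. Put $\tau=-F(v)=\max_\RR|F|$ and $\lambda=F''(v)$. Then
\begin{equation}\label{eq:size}
\tau\asymp\lambda\asymp qR,\qquad\tau=4qR(1+O(q^2)),\qquad\lambda=4qR(1+O(q^2)).
\end{equation}
Indeed, the lower bound on $\lambda$ is \eqref{eq:lower}. That on $\tau$ holds because the first harmonic of $F$ has amplitude $MR$. The rest follows from \eqref{eq:upper}, since $\lambda-\tau=(\widetilde F''+\widetilde F)(v)$.

As $|F'''|\leq CqR$, there is a constant $\delta_0>0$ such that $F''\asymp qR$ on $[v-\delta_0,v+\delta_0]$. Together with the monotonicity of $F$, this yields
\begin{equation}\label{eq:quadratic}
F(s)-F(v)\asymp qR\,(s-v)^2\qquad\text{for }0<|s-v|\leq\pi.
\end{equation}

\subsection{The path of steepest descent}

For $0<t<L$, let $s(t)\in[\alpha_-,\alpha_+]$ be the zero of $\Im F(\cdot+it)$ given by Lemma~\ref{lem:zeros}, and let $s(0)=v$. Define
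\[
\gamma(t)=s(t)+it,\qquad U(t)=F(v)-F(\gamma(t))\in\RR.
\]

\begin{prop}\label{prop:descent}
The function $U$ increases on $[0,L)$, starting from $U(0)=0$. If $F=F_{x,y}$ with $x\neq y$ in $\Vs$, then
\begin{equation}\label{eq:positive}
\Gl(x,y)=\frac{k'K}{\pi^2}\,e^{-\tau}\int_0^Le^{-U(t)}\ud t.
\end{equation}
\end{prop}

\begin{proof}
The function $t^{-1}\Im F(s+it)$ is smooth on $\RR\times[0,L)$ and equals $F'(s)$ at $t=0$. By Lemma~\ref{lem:zeros} and the implicit function theorem, $\gamma$ is smooth. For $t>0$, write $F'(\gamma(t))=a+ib$. Then $b>0$, again by Lemma~\ref{lem:zeros}. Since $(a+ib)(s'(t)+i)$ is real, $s'(t)=-a/b$ and $U'(t)=(a^2+b^2)/b>0$.

Take $\sigma=v$ in \eqref{eq:local}, and let $t_1<L$. By Cauchy's theorem, the segment $[v,v+it_1]$ can be replaced by $\gamma|_{[0,t_1]}$ followed by a horizontal segment in $[\alpha_-,\alpha_+]+it_1$. On $\gamma$, the imaginary part of $e^F\ud w$ is $e^{-\tau-U(t)}\ud t$. On the closed rectangle $[\alpha_-,\alpha_+]+i[0,L]$, the function $e^F$ has no pole. It is real on the upper side, because $\jac{nd}(a+iK')=i\jac{sc}(a)$ and the number of steps is even. So the imaginary part of the horizontal integral tends to $0$ as $t_1\to L$.
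\end{proof}

\begin{lem}\label{lem:U}
Write $T=T(t)=\cosh t-1$. There is a constant $\delta\in(0,1)$ such that the number $t_*$ defined by $q\sinh t_*=\delta$ is at most $L-\eta$, and for $0\leq t\leq t_*$,
\[
|U(t)-\lambda T|\leq Cq^2\lambda T\sinh^2t\leq\tfrac12\lambda T.
\]
\end{lem}

\begin{proof}
Since $q\sinh(L-\eta)\geq(e^{-\eta}-e^{-3\eta})/2$, we have $t_*\leq L-\eta$ for small $\delta$. Write
\[
F(v+w)-F(v)=\lambda(1-\cos w)+D(w).
\]
The function $D$ is real on $\RR$, vanishes to order three at $0$, and satisfies $D'''+D'=Q$, where $Q(w)=(\widetilde F'''+\widetilde F')(v+w)$. Hence
\[
D'(w)=\int_0^w\sin(w-\omega)Q(\omega)\ud\omega,\qquad|Q(w)|+|Q'(w)|\leq Cq^2\lambda e^{3|\Im w|},
\]
the bound coming from \eqref{eq:upper} and \eqref{eq:size}.

Fix $0<t\leq t_*$ and put $\varepsilon=q^2\sinh^2t\leq\delta^2$. For $|s|\leq1$, the integral at $w=s+it$ is $O(q^2\lambda|w|^2)$ if $t\leq1$, and $O(q^2\lambda e^{3t})$ if $t\geq1$. Therefore
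\begin{equation}\label{eq:D1}
|D'(s+it)|\leq C\varepsilon\lambda\cosh t\qquad\text{for }|s|\leq\min(1,\sinh t).
\end{equation}
Moreover,
\begin{equation}\label{eq:D0}
|D(it)|\leq C\varepsilon\lambda\sinh t,\qquad|\Re D(it)|\leq C\varepsilon\lambda T.
\end{equation}
The first bound follows by integrating \eqref{eq:D1} along the imaginary axis. It implies the second one for $t\geq1$. For $t\leq1$, use $D(it)=-iQ(0)t^3/6+O(q^2\lambda t^4)$, where $Q(0)$ is real. Finally, $q\cosh t\leq2$ gives
\begin{equation}\label{eq:eps}
\varepsilon\cosh t\leq\min(2\delta\sinh t,\,8T).
\end{equation}

Let $\Lambda\geq1$, suppose that $\Lambda\delta\leq1$, and take $|s|\leq\Lambda\varepsilon$. Then $|s|\leq\min(1,\sinh t)$, and \eqref{eq:D1}--\eqref{eq:eps} give
\[
\Im F(v+s+it)=\lambda\sinh t\,\bigl(\sin s+O(\varepsilon)\bigr),
\]
with a constant independent of $\Lambda$ and $\delta$. Fix $\Lambda$ so large that this is negative at $s=-\Lambda\varepsilon$ and positive at $s=\Lambda\varepsilon$. By Lemma~\ref{lem:zeros}, the number $s=s(t)-v$ then satisfies $|s|\leq\Lambda\varepsilon$. At this point, the same three estimates give
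\begin{align*}
-U(t)&=\lambda(1-\cos s\cosh t)+\Re D(s+it)\\
&=-\lambda T+O(\lambda\varepsilon^2\cosh t)+O(\varepsilon\lambda T)=-\lambda T+O(\varepsilon\lambda T).
\end{align*}
It remains to choose $\delta$ small enough.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
We first prove \eqref{eq:green} for $\Gl$, without assuming that $\Omega=\CC$. We compare the integral in \eqref{eq:positive} with $e^\lambda K_0(\lambda)=\int_0^\infty e^{-\lambda T}\ud t$. Since $\mathrm dT=\sinh t\ud t$ and $\sinh^2t=T(T+2)$, Lemma~\ref{lem:U} gives
\begin{align*}
\int_0^{t_*}|e^{-U}-e^{-\lambda T}|\ud t&\leq Cq^2\lambda\int_0^\infty T^{3/2}(T+2)^{1/2}e^{-\lambda T/2}\ud T\\
&\leq Cq^2(\lambda^{-3/2}+\lambda^{-2})\leq C\frac{\sqrt{1+\lambda}}{R^2}.
\end{align*}
Next, $L-t_*\leq\log\frac1{2\delta}$, while $T(t_*)\geq c/q$, so that $\lambda T(t_*)\geq cR$. As $U$ increases and $T$ is convex,
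\[
\int_{t_*}^Le^{-U}\ud t\leq Ce^{-cR},\qquad\int_{t_*}^\infty e^{-\lambda T}\ud t\leq\frac{e^{-\lambda T(t_*)}}{\lambda\sinh t_*}\leq\frac{Ce^{-cR}}{R}.
\]
Both are at most $C/R^2$. This proves \eqref{eq:green} for $\Gl$.

\emph{From now on $k$ is fixed, and constants may depend on it.} Since $e^\lambda K_0(\lambda)=\sqrt{\pi/(2\lambda)}\,(1+O(1/\lambda))$, we get for large $R$
\begin{equation}\label{eq:fixed}
\Gl(x,y)=\frac{k'K}{\pi\sqrt{2\pi\lambda}}\,e^{-\tau}\bigl(1+O(1/R)\bigr).
\end{equation}
For bounded $R$, the integral in \eqref{eq:positive} is at most $L$, and it is bounded below because $U$ is bounded on $[0,L-\eta]$ by \eqref{eq:upper}. Hence, with $\tau(y,y)=0$,
\begin{equation}\label{eq:twosided}
\Gl(x,y)\asymp\frac{e^{-\tau(x,y)}}{\sqrt{1+|x-y|}}\qquad\text{for all }x,y\in\Vs.
\end{equation}

Now let $\Omega=\CC$. By Lemma~\ref{lem:local} and the minimality of $G$, the function $\Gl(\cdot,y)-G(\cdot,y)$ is non-negative and harmonic. By \eqref{eq:twosided}, it exceeds any given positive number at only finitely many vertices. If it were not zero, it would have a positive maximum, where its Laplacian would be positive since $m^2>0$. So $G=\Gl$.
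\end{proof}

\begin{lem}\label{lem:stable}
Let $F_0,F_1$ come from two configurations, with data $v_0,\lambda_0,R$ and $v_1,\lambda_1$. Suppose that $|F_1'-F_0'|$ and $|F_1''-F_0''|$ are at most $r$ on $\RR$, with $r/R$ small enough. Then
\[
v_1=v_0+O(r/R),\qquad\lambda_1=\lambda_0+O(r),\qquad F_1(v_1)=F_1(v_0)+O(r^2/R).
\]
\end{lem}

\begin{proof}
We have $F_1''\asymp R$ on $[v_0-\delta_0,v_0+\delta_0]$, and $|F_1'(v_0)|\leq r$. So $F_1$ has a local minimum within $O(r/R)$ of $v_0$, which must be $v_1$. The other two estimates follow from Taylor's formula and $|F_0'''|\leq CR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Lemma~\ref{lem:stable} to $F_0=F_{x_0,y}$ and $F_1=F_{x,y}=F_{x,x_0}+F_0$. By \eqref{eq:upper}, one can take $r=C|x-x_0|$. Then \eqref{eq:fixed} gives
\[
\frac{G(x,y)}{G(x_0,y)}=e^{F_1(v_1)-F_0(v_0)}\sqrt{\frac{\lambda_0}{\lambda_1}}\Bigl(1+O\Bigl(\frac1R\Bigr)\Bigr)=e^{F_{x,x_0}(v_0)}\Bigl(1+O\Bigl(\frac{1+r^2}R\Bigr)\Bigr).\qedhere
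\]
\end{proof}

\begin{lem}\label{lem:onto}
Let $\Gs$ fill the plane and let $v\in\TT$. There are vertices $y_n\to\infty$ with $v(y_n)\to v$. There are also vertices $x_n$ such that $h_{v'}(x_n)/h_v(x_n)\to\infty$ for every $v'\neq v$.
\end{lem}

\begin{proof}
For $p\in\CC\setminus\{x_0\}$, let $v(p)$ be the minimum point of $F_{x_0,p}$. It is unique, hence continuous in $p$. Both $v(p)$ and $\arg(p-x_0)$ lie in $[\alpha_-,\alpha_+]$, so they are never antipodal. On the circle $|p-x_0|=n$, the map $p\mapsto v(p)$ therefore has degree one, and takes the value $v$ at some $p_n$. Choose $y_n\in\Vs$ on a rhombus containing $p_n$. By Lemma~\ref{lem:stable}, $v(y_n)=v+O(1/n)$.

Next, choose $x_n\to\infty$ with $v(x_n)\to v+\pi$. Since $F_{x_n,x_0}=F_{x_0,x_n}(\cdot+\pi)$, the minimum point $v_n$ of $F_{x_n,x_0}$ tends to $v$. By \eqref{eq:quadratic}, with distances measured on $\TT$,
\[
F_{x_n,x_0}(v')-F_{x_n,x_0}(v)\geq|x_n-x_0|\bigl(c\,|v'-v_n|^2-C\,|v-v_n|^2\bigr)\longrightarrow\infty.\qedhere
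\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The map $v\mapsto h_v$ is continuous for pointwise convergence. It is injective by Lemma~\ref{lem:onto}, hence a homeomorphism onto its image. A sequence $y_n$ leaves every finite set if and only if $|y_n|\to\infty$. By Theorem~\ref{thm:kernel} and the compactness of $\TT$, its kernels then converge if and only if $v(y_n)$ converges to some $v$, and their limit is $h_v$. Every $v$ occurs, by Lemma~\ref{lem:onto}.
\end{proof}

Theorem~\ref{thm:minimal} is proved in Section~\ref{sec:minimal}.

\section{Examples and special cases}\label{sec:examples}

\subsection{The square lattice and the optimality of the error term}

In this subsection, constants again depend only on $k_0$.

\begin{prop}\label{prop:sharp}
Suppose that $\Gs$ fills the plane and that $x\neq y$ in $\Vs$ are joined by a straight path of $\GR$, as happens along the diagonals of the square lattice. Then the left-hand side of \eqref{eq:green} is at least $c\sqrt{1+\lambda}/R^2$, for all $k\in(0,k_0]$.
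\end{prop}

\begin{proof}
We may assume that all $\alpha_j$ are $0$. Then $F=Rf$, $R\geq2$ and $\gamma(t)=it$. By \eqref{eq:f},
\[
U(t)-\lambda T=2R\sum_{n\geq3\text{ odd}}\frac{\cosh nt-1-n^2T}{n\sinh nL}\geq cq^3R\,T^2(1+T),
\]
because every numerator is non-negative and the first one equals $4T^2(T+3)$. Set $U=\infty$ for $t\geq L$, so that $e^{-\lambda T}\geq e^{-U}$ for all $t\geq0$. On the interval where $1\leq\lambda T\leq2$, we have $U-\lambda T\geq c(1+\lambda)/R^2$, and this lower bound is itself bounded. Hence $e^{-\lambda T}-e^{-U}\geq c(1+\lambda)/R^2$ there. This interval has length at least $1/(2\sqrt{1+\lambda})$. Conclude with \eqref{eq:positive}.
\end{proof}

\subsection{The critical Laplacian}

Let $\Delta_0$ be the Laplacian with conductances $\tan\overline\theta_{xx'}$ and no mass, and let $\gamma_{\mathrm E}$ be Euler's constant. Under (H1), the following expansion is due to Kenyon \cite{Ke}, with the remainder obtained by B\"ucking \cite{Bu}; see also \cite[Thm~2.5]{CS}.

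\begin{cor}\label{cor:critical}
There is an absolute constant $C$ with the following property. For every isoradial graph filling the plane and every vertex $y$, there is a unique function $\mathfrak a$ with $\mathfrak a(y)=0$, $\Delta_0\mathfrak a=-\delta_y$, and
\[
\Bigl|\mathfrak a(x)-\frac{\log|x-y|+\gamma_{\mathrm E}+\log2}{2\pi}\Bigr|\leq\frac C{|x-y|^2}\qquad\text{for }x\neq y.
\]
\end{cor}

\begin{proof}
Let $\mathfrak a_k=G(y,y)-G(\cdot,y)$. Fix $x\neq y$ and let $k\to0$. Then $k'K/\pi^2\to1/(2\pi)$. By \eqref{eq:size} and $K_0(\lambda)=-\log(\lambda/2)-\gamma_{\mathrm E}+o(1)$, we have
\[
e^{\lambda-\tau}K_0(\lambda)=L-\log(2R)-\gamma_{\mathrm E}+o(1).
\]
Since $G(y,y)=k'KL/\pi^2$, Theorem~\ref{thm:green} with $k_0=1/2$ shows that $\mathfrak a_k(x)$ stays bounded and that its limit points satisfy the stated inequality. Let $\mathfrak a$ be a pointwise limit along a subsequence. We have $\Delta\mathfrak a_k=m^2G(y,y)-\delta_y$, where $m^2(x)=O(k)$ at each $x$ by (a), and $G(y,y)=O(\log(1/k))$. Hence $\Delta_0\mathfrak a=-\delta_y$. Uniqueness follows from the maximum principle.
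\end{proof}

\subsection{Going to infinity in a Euclidean direction}

In the theorem of Ney and Spitzer, the boundary is parametrized by the direction of $y$. The next result says exactly when this remains true.

\begin{prop}\label{prop:direction}
Let $\Gs$ fill the plane. Suppose that for each $\xi\in\TT$, the angle $v(y)$ has a limit $V(\xi)$ as $y\to\infty$ with $\arg(y-x_0)\to\xi$. Then $V$ is a homeomorphism of $\TT$, so the Martin compactification is the compactification by directions.
\end{prop}

\begin{proof}
The map $V$ is continuous by a diagonal argument, and onto by Lemma~\ref{lem:onto}. Suppose that $V(\xi)=V(\xi')=v$, and let $p=x_0+Re^{i\xi}$ and $p'=x_0+R'e^{i\xi'}$. By Lemma~\ref{lem:stable}, $v(p)\to v$ as $R\to\infty$. Hence $F'_{x_0,p}(v)=o(R)$ and $F''_{x_0,p}(v)\asymp R$, and likewise for $p'$. For large $R$, continuity allows us to choose $R'\asymp R$ with $F''_{x_0,p'}(v)=F''_{x_0,p}(v)$. If $y,y'$ are vertices within distance $2$ of $p,p'$, then $|F'_{y,y'}(v)|+|F''_{y,y'}(v)|=o(R)$. By \eqref{eq:lower}, $|y-y'|=o(R)$, which forces $\xi=\xi'$.
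\end{proof}

The hypothesis is clearly necessary. It holds under (H2) and (H3), since $F_{x_0,y}$ divided by the number of steps then converges to the function of a configuration. This recovers the homeomorphism of \cite[Thm~2]{BR}.

It can fail even under (H2), because of the oscillating frequencies pointed out in \cite{BR}. Here is an explicit example. By \eqref{eq:f}, there are $\beta,\beta'\in(0,\pi/2)$ with $f'(\beta)/\sin\beta\neq f'(\beta')/\sin\beta'$. Take a broken line through $x_0$ with steps $e^{i\alpha_j}$, $j\in\ZZ$, where $\alpha_j\in\{0,\beta,-\beta'\}$. Its translates by $i\ZZ$, joined by vertical edges, form a rhombic tiling of the plane.

Choose the $\alpha_j$, $j\geq1$, in blocks of even length, each so long that the previous ones are negligible. In odd-numbered blocks take $\alpha_j=0$. In even-numbered blocks use $\beta$ and $-\beta'$ so as to keep $\sum_{j\leq n}\sin\alpha_j$ bounded. The vertices of this line go to infinity in the direction $0$. At the ends of the odd-numbered blocks, $v(y)\to0$. At the ends of the others, $v(y)$ tends to the minimum point of $\sin\beta'\,f(\cdot-\beta)+\sin\beta\,f(\cdot+\beta')$, whose derivative at $0$ is not zero. So the Martin kernel does not converge in this direction, although the boundary is still a circle.

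\section{Minimal positive harmonic functions}\label{sec:minimal}

We use the Poisson--Martin theorem \cite[Sec.~24]{Wo}: every non-negative harmonic function is the integral of the limiting kernels against a finite positive measure on the Martin boundary, and exactly one such measure is carried by the minimal points. It applies to the killed walk, which the Doob transform by $h_0$ turns into an irreducible transient Markov chain.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Assume (i). Then (ii) is part of Theorem~\ref{thm:green}, and (iii) follows from Theorem~\ref{thm:boundary}. Let $h$ be harmonic with $0\leq h\leq h_v$, and write $h=\int h_{v'}\,\mu(\mathrm dv')$. With $x_n$ as in Lemma~\ref{lem:onto},
\[
\int_\TT\frac{h_{v'}(x_n)}{h_v(x_n)}\,\mu(\mathrm dv')\leq1.
\]
By Fatou's lemma, $\mu(\TT\setminus\{v\})=0$, so $h$ is a multiple of $h_v$. Thus every $h_v$ is minimal, and the measure in (iii) is unique. (A comparison of growth rates is also the idea of the proof of minimality in \cite[Sec.~5]{BR}.)

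Assume now that (i) fails. Some bounded set contains infinitely many distinct vertices $y_n\in\Vs$; otherwise $\Omega$ would be a locally finite union of closed rhombi, hence both open and closed. We have
\[
|\tau(x,y_n)-\tau(x,x_0)|\leq\max_\RR|F_{x_0,y_n}|,
\]
which is bounded. So \eqref{eq:twosided} gives $\Gl(x,y_n)\asymp\Gl(x,x_0)$, uniformly in $x$ and $n$. Along a subsequence, $\Gl(\cdot,y_n)$ converges pointwise to a function $h$. It is harmonic by Lemma~\ref{lem:local}, and
\begin{equation}\label{eq:h}
h(x)\asymp\Gl(x,x_0)\asymp\frac{e^{-\tau(x,x_0)}}{\sqrt{1+|x-x_0|}}.
\end{equation}
Since $P^nG(\cdot,x_0)\to0$ pointwise, no positive harmonic function is bounded by a multiple of $G(\cdot,x_0)$. So (ii) fails.

By the definition of $\tau$, we have $h_v(x)\geq e^{-\tau(x,x_0)}$ for all $v$ and $x$. As $\Omega$ is unbounded, \eqref{eq:h} shows that $h$ is not an integral of the $h_v$, so (iii) fails. It also shows that $h$ is bounded by a multiple of each $h_v$ without being proportional to it. So (iv) fails.
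\end{proof}

\end{document}
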